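\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\Avg}{Avg}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}

\title{Large pseudo-arcs in even characteristic\\ extend to pseudo-hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q=2^h$ be large. We show that every pseudo-arc of $\PG(3h-1,2)$ with at least $q+2-ch$ elements lies in a unique pseudo-hyperoval, where $c>0$ is an absolute constant. This is an analogue of Segre's completion theorem for arcs, and it assumes nothing about the projections of the pseudo-arc. We use it to show that, for $k\geq4$, every pseudo-arc of $\PG(kh-1,2)$ with at least $q+k-1-ch$ elements lies in a Desarguesian spread. This proves the MDS conjecture for additive codes over $\F_q$ of dimension at most $c\log_2q$, and it characterises translation hyperovals among all pseudo-hyperovals.
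\end{abstract}

\section{Introduction}

Throughout, $q=2^h$. A \emph{pseudo-arc} of $\PG(kh-1,2)$ is a set of at least $k+1$ subspaces of projective dimension $h-1$, any $k$ of which span the whole space. Field reduction turns an arc of $\PG(k-1,q)$ into a pseudo-arc, and the pseudo-arcs obtained in this way are called \emph{elementary}. For $k=3$ a pseudo-arc has at most $q+2$ elements, and in case of equality it is a \emph{pseudo-hyperoval}. Pseudo-arcs are equivalent to additive MDS codes over $\F_q$ \cite{BGL}.

In \cite{DV}, D'haeseleer and Van de Voorde recognise the \emph{translation hyperovals}
\[
\{(1,x,x^{2^i})\mid x\in\F_q\}\cup\{(0,1,0),(0,0,1)\},\qquad \gcd(i,h)=1,
\]
in the Andr\'e/Bruck-Bose representation. Extending work of Barwick and Jackson, they recover first an $\F_2$-linear structure and then a Desarguesian spread from incidence conditions. We ask how much of the theory of hyperovals follows from the $\F_2$-linear structure alone.

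The basic theorem of that theory is due to Segre \cite{Segre}: an arc of $\PG(2,q)$ with more than $q-\sqrt q+1$ points lies in a unique hyperoval. Its proof uses an algebraic curve over $\F_q$, which a pseudo-arc does not provide. Thas \cite{Thas} showed that pseudo-arcs with $q+1$ elements extend, and Alderson \cite{Alderson} did the same for arbitrary MDS codes with these parameters. The structure theorems in \cite{AB,BGL,PV,RV} assume that some projections lie in Desarguesian spreads. The MDS conjecture for \emph{linear} codes in even characteristic was recently proved by Chen and Huang \cite{CH} and, independently, by Kumar (see \cite{CH}). The additive version, studied in \cite{BGL}, does not follow from it. Our main theorem needs no hypothesis on projections.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $h$. Every pseudo-arc of $\PG(3h-1,2)$ with at least $q+2-ch$ elements is contained in a unique pseudo-hyperoval.
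\end{theorem}

In higher dimension, this forces the field $\F_q$ to appear. For $\gcd(i,h)=1$, let $\C_i$ be the arc $\{(1,x,x^{2^i},x^{2^i+1})\mid x\in\F_q\}\cup\{(0,0,0,1)\}$ of $\PG(3,q)$.

\begin{theorem}\label{main2}
Let $c$ be as above, let $h$ be sufficiently large and let $k\geq4$. Every pseudo-arc of $\PG(kh-1,2)$ with at least $q+k-1-ch$ elements is elementary. It arises from a subset of some $\C_i$ if $k=4$, and from a subset of a normal rational curve if $k\geq5$. In particular, it has at most $q+1$ elements.
\end{theorem}

Our range is logarithmic in $q$, whereas Segre's has order $\sqrt q$. Thus we obtain the additive MDS conjecture in every fixed dimension for large even $q$, but not in all dimensions. We also do not decide whether every pseudo-hyperoval is elementary.

Section \ref{prel} collects the results that we need. Section \ref{proof} proves Theorem \ref{main}, with a Reed-Muller codeword of small weight in the role of Segre's curve. Section \ref{higher} proves Theorem \ref{main2} and gives the consequences for codes and for translation hyperovals.

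\section{Preliminaries}\label{prel}

From now on, dimensions are vector dimensions over $\F_2$, and two subspaces are \emph{disjoint} if they meet in $0$. We always assume that $h$ exceeds a suitable absolute constant. All $O$- and $o$-terms are uniform.

\subsection{Arcs and spreads}

A pseudo-arc in a $kh$-dimensional space $V$ is elementary if and only if some subfield of $\End(V)$ of order $q$ leaves all its elements invariant. If $X$ is an element, the images of the other elements in $V/X$ form a pseudo-arc, the \emph{projection} from $X$. For $k=2$, a pseudo-arc is a partial spread. Hence a pseudo-arc has $q+k-1-t$ elements for some $t\geq0$. We call $t$ its \emph{deficiency}; it is unchanged by projection.

\begin{result}[Bruck \cite{Bruck}]\label{bruck}
Let $p(x)=\frac12x^4+x^3+x^2+\frac32x$. A net of order $q$ and deficiency $t\geq1$ with $q>p(t-1)$ extends to a unique affine plane of order $q$.
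\end{result}

\begin{lemma}\label{spread}
A partial spread of $\F_2^{2h}$ consisting of $q+1-t$ subspaces of dimension $h$, where $1\leq t\leq h$, lies in a unique spread.
\end{lemma}
\begin{proof}
The cosets of its elements form a net, which extends to a unique affine plane. By uniqueness, translations preserve this plane. If a line $\ell$ contains $0$ and $v\neq0$, then so does the line $\ell+v$, whence $\ell+v=\ell$. So the lines through $0$ are subspaces, and they form the required spread.
\end{proof}

The following weak form of the known results on arcs is used only to name the arcs in Theorem \ref{main2} and to bound their size.

\begin{result}[\cite{BTB,CG,ST}]\label{linear}
Let $h$ be sufficiently large and $4\leq k\leq h$. Up to projectivity, every arc of $\PG(k-1,q)$ with at least $q-h$ points is contained in some $\C_i$ if $k=4$, and in a normal rational curve if $k\geq5$.
\end{result}

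\subsection{Reed-Muller codes}

\begin{result}[{\cite{KT}, \cite[Chapters 13 and 15]{MS}}]\label{RM}
Let $d\geq1$ and let $\Sigma$ be a non-empty subset of $\F_2^{h+d}$. Then $\Sigma$ is the support of a polynomial of degree at most $h$ if and only if every polynomial of degree at most $d-1$ sums to zero over $\Sigma$. In that case, either $\Sigma$ is an affine subspace of dimension $d$, or $|\Sigma|\geq\frac32\cdot2^d$.
\end{result}

Let $V$ have dimension $3h$, and let $\Omega$ be its dual space. For $B\subseteq\Omega$ and $z\in V$, put
\[
m(B)=\frac{|B|}{q^2},\qquad \widehat B(z)=\frac1{q^2}\sum_{y\in B}(-1)^{y(z)}.
\]
We write $\Avg$ for an average. For every subspace $W\leq\Omega$ and every $y\in\Omega$, orthogonality of characters gives
\begin{equation}\label{poisson}
m\bigl(B\cap(y+W)\bigr)=\Avg_{z\in W^\perp}(-1)^{y(z)}\widehat B(z).
\end{equation}

\section{The proof of the main theorem}\label{proof}

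For $d\geq2$, put $C_d=4^d\exp(3\cdot2^d)$. We fix the absolute constants
\[
\delta=\frac1{20000\,C_2},\qquad d_0=\lceil\log_2(1/\delta)\rceil,\qquad
\eta=\frac{\delta}{7C_{d_0}},\qquad c=2^{-d_0-3}.
\]
In this section, $\A=\{X_1,\dots,X_N\}$ is a pseudo-arc in $V$, where $\dim V=3h$, $N=q+2-t$ and $1\leq t\leq ch$. Note that $\exp(2^{d_0}t)\leq q^{1/4}$.

\subsection{The tangent spaces define a polynomial of degree at most $h$}

By Lemma \ref{spread}, the projection of $\A$ from $X_i$ is completed to a spread by $t$ further subspaces. Their preimages in $V$ are the \emph{tangent spaces} at $X_i$. Let $\T$ be the set of all $Nt$ tangent spaces. Each has dimension $2h$. A tangent space at $X_i$ is disjoint from $X_j$ for $j\neq i$, and two tangent spaces at $X_i$ meet in $X_i$. So any two tangent spaces span $V$ and meet in dimension $h$. The $h$-dimensional subspaces $Z_T=T^\perp$ of $\Omega$, $T\in\T$, are therefore pairwise disjoint.

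Let $f:\Omega\to\F_2$ be the sum of the characteristic functions of the subspaces $X_i^\perp$, and let $S$ be its support. Each $X_i^\perp$ has codimension $h$, so $f$ has degree at most $h$.

A hyperplane of $V/X_i$ contains exactly one element of the spread. Hence a non-zero $y\in X_i^\perp$ vanishes either on exactly one other element of $\A$, or on a tangent space at $X_i$ and on no other element of $\A$. It follows that
\[
S\setminus\{0\}=\bigcup_{T\in\T}(Z_T\setminus\{0\}),\qquad m(S)\leq t.
\]
Let $\tau(z)$ be the number of tangent spaces containing $z$. Then
\begin{equation}\label{fourier}
\widehat S(z)=\frac{\tau(z)}q-\frac{\kappa}{q^2}\qquad\text{for a constant }\kappa\in\{Nt-1,Nt\}.
\end{equation}
If $z\neq0$, then $\tau(z)\leq N\leq q+1$, so
\begin{equation}\label{range}
-2t/q\leq\widehat S(z)\leq1+1/q.
\end{equation}
Using \eqref{poisson}, we obtain
\begin{equation}\label{upper}
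m(S\cap W)\leq1+\frac1q+\frac t{\sqrt q}=1+o(1)\qquad\text{for all $W\leq\Omega$ with }\dim W\leq5h/2.
\end{equation}

\subsection{A sampling lemma}

The next lemma is the main tool. It says that if the part of a support outside a subspace has small Fourier transform, then the part inside behaves like a Reed-Muller codeword on its own. Restriction to random affine subspaces is familiar from low-degree testing \cite{AKKLR}.

\begin{lemma}\label{sampling}
Let $g:\Omega\to\F_2$ have degree at most $h$, let $W\leq\Omega$ and put $E=W^\perp$. Write the support of $g$ as $A\cup B$, with $A\subseteq W$ and $B\cap W=\emptyset$. Suppose that $\mu=m(A)>0$ and that $|\widehat B(z)|\leq3$ for all $z\in E\setminus\{0\}$. Let $d\geq2$ and put
\[
v=\frac1{|E|}\sum_{z\in E\setminus\{0\}}\widehat B(z)^2,\qquad
\theta=\Bigl(1+\frac1\mu\Bigr)\Bigl(C_dv+\frac{\exp(2^dm(B))}{|E|}\Bigr).
\]
\begin{itemize}
\item[(1)] We have $\mu\geq1-\theta-2^{-d}$.
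\item[(2)] If $\theta\leq\delta$, $2^{-d}\leq\delta$ and $\mu\leq1+\delta$, then $x+y+w\in A$ for a proportion at least $1-12\delta$ of the triples $(x,y,w)\in A^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x\in A$ and a linear map $\varphi:\F_2^{h+d}\to\Omega$ uniformly and independently. Put
\[
\Sigma=\{u\mid x+\varphi(u)\in A\},\qquad\Sigma'=\{u\mid x+\varphi(u)\in B\},\qquad U=\varphi^{-1}(W).
\]
Then $0\in\Sigma\subseteq U$ and $\Sigma'\cap U=\emptyset$, and $\Sigma\cup\Sigma'$ is the support of a polynomial of degree at most $h$. An \emph{obstruction} is a non-empty subset of $\Sigma'$ such that either
\begin{itemize}
\item[(a)] it is linearly independent and its sum lies in $U$, or
\item[(b)] it is a minimal linearly dependent set of odd size.
\end{itemize}
An obstruction has at least two elements.

\emph{If there is no obstruction, then $\Sigma$ is the support of a polynomial of degree at most $h$.} Let $Y$ be the span of the vectors $(1,u)$, $u\in\Sigma'$, and choose a basis of $Y$ among them. Suppose that a non-empty part of this basis has its sum in $\F_2\times U$. If the corresponding vectors $u$ are independent, they form an obstruction of type (a). Otherwise they contain a minimal dependent set, which has odd size because the vectors $(1,u)$ are independent. This is an obstruction of type (b). Hence $Y\cap(\F_2\times U)=0$.

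So for every affine function on $\F_2^{h+d}$, including the constant $1$, there is an affine function that agrees with it on $U$ and vanishes on $\Sigma'$. Taking sums of products, the same holds for polynomials of degree at most $d-1$. These sum to zero over $\Sigma\cup\Sigma'$, and therefore over $\Sigma$. The assertion follows from Result \ref{RM}.

\emph{An obstruction exists with probability at most $\theta$.} Put $b_r=\Avg_{z\in E}\widehat B(z)^r$. The number of $r$-tuples in $B^r$ with sum in $W$ is $q^{2r}b_r$. In particular $b_r\geq0$ and $b_1=0$.

If $u_1,\dots,u_r$ are linearly independent, then the points $y_i=x+\varphi(u_i)$ are independent and uniform in $\Omega$, and $\sum u_i\in U$ if and only if $\sum y_i\in W$. So the expected number of obstructions of type (a) and size $r$ is at most
\[
\frac{(2^dq)^r}{r!}\cdot\frac{q^{2r}b_r}{q^{3r}}=\frac{2^{dr}b_r}{r!}.
\]
If $\{u_1,\dots,u_r\}$ is minimal dependent and $r$ is odd, then $x,y_1,\dots,y_{r-1}$ are independent and $\sum_{i=1}^r y_i=x$. As $x$ is uniform in $A\subseteq W$, the expected number of obstructions of type (b) and size $r$ is at most
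\[
\frac{(2^dq)^{r-1}}{r!}\cdot\frac{q^{2r}b_r}{\mu q^2\cdot q^{3(r-1)}}\leq\frac{2^{dr}b_r}{\mu\,r!}.
\]
The sum of these bounds over $r\geq2$ is
\[
\Bigl(1+\frac1\mu\Bigr)\Avg_{z\in E}\Bigl(\exp\bigl(2^d\widehat B(z)\bigr)-1-2^d\widehat B(z)\Bigr).
\]
This is at most $\theta$, as we see by using $e^a-1-a\leq a^2e^{|a|}$ for the terms with $z\neq0$.

The expected size of $\Sigma$ is at most $1+2^d\mu$, while $|\Sigma|\geq2^d$ with probability at least $1-\theta$. This proves (1).

For (2), let $\pi$ be the probability that there is no obstruction and that $\Sigma$ is not a $d$-dimensional subspace. Result \ref{RM} gives $1+2^d\mu\geq2^d(1-\delta+\pi/2)$, so $\pi\leq6\delta$. Thus $\Sigma$ is a $d$-dimensional subspace with probability at least $1-7\delta$. Let $p$ be the proportion in (2). Counting the expected number of linearly independent pairs $(u,u')$ with $u,u',u+u'\in\Sigma$, we find
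\[
4^d\mu^2p\geq(1-7\delta)(2^d-1)(2^d-2).
\]
Hence $p\geq(1-7\delta)(1-3\delta)(1+\delta)^{-2}\geq1-12\delta$.
\end{proof}

\subsection{The set $S$ almost contains a subspace of dimension $2h$}

We will apply Lemma \ref{sampling} to $g=f$ and to subspaces $W$ of dimension at most $5h/2$. Then $A=S\cap W$ and $B=S\setminus W$. On $E=W^\perp$ we have $\widehat B=\widehat S-\mu$, so the hypothesis $|\widehat B(z)|\leq3$ holds by \eqref{range} and \eqref{upper}. For $T\in\T$, put
\[
w_T=m(W\cap Z_T),\qquad\Delta_T=m\bigl(S\cap(W+Z_T)\bigr)-\mu\geq0.
\]

\begin{lemma}\label{variance}
We have $v\leq\sum_Tw_T\Delta_T$ and $\sum_Tw_T\leq\mu+2t/q$.
\end{lemma}
\begin{proof}
The average of $\widehat B$ on $E$ is zero. Hence, by \eqref{fourier},
\[
v\leq\Avg_{E}\widehat B^2=\Avg_E\widehat B\,\widehat S=\frac1q\sum_T\frac{|E\cap T|}{|E|}\Avg_{E\cap T}\widehat B.
\]
Now $(E\cap T)^\perp=W+Z_T$. So $|E\cap T|/|E|=|W\cap Z_T|/q$, and the last average equals $\Delta_T$ by \eqref{poisson}. The second inequality holds because the $Z_T$ are pairwise disjoint and $Nt\leq2qt$.
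\end{proof}

\begin{proposition}\label{dense}
For every $T_0\in\T$ there are subspaces $W_0\leq W<\Omega$ such that $Z_{T_0}\leq W$, $\dim W_0=2h$ and $m(S\cap W_0)\geq1-122\delta$.
\end{proposition}

\begin{proof}
First apply Lemma \ref{sampling}(1) with $W=Z_{T_0}$ and $d=2$. Here $1/(2q)\leq\mu\leq1/q$ and $|E|=q^2$, so
\[
\tfrac12\leq\theta\leq3q\bigl(C_2v+q^{1/4}/q^2\bigr).
\]
Thus $v\geq1/(7C_2q)$. As $\sum w_T\leq3t/q$, Lemma \ref{variance} gives a tangent space $T_1$ such that the $2h$-dimensional space $Z_{T_0}+Z_{T_1}$ satisfies
\[
m\bigl(S\cap(Z_{T_0}+Z_{T_1})\bigr)\geq1/(21C_2t).
\]

Now start from $W=Z_{T_0}+Z_{T_1}$, and put $D=\lfloor\eta h/6\rfloor$. As long as there is a $T\in\T$ with $\dim(W+Z_T)\leq\dim W+D$ and $\Delta_T\geq\eta$, replace $W$ by $W+Z_T$. After $\lceil2/\eta\rceil$ steps we would have $\dim W\leq5h/2$ and $m(S\cap W)\geq2$, contrary to \eqref{upper}. So the process stops at a subspace $W$ with $\dim W\leq5h/2$ and $\mu\geq1/(21C_2t)$.

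For this $W$, every $T$ satisfies $\Delta_T<\eta$ or $w_T\leq2^{-D}/q$. Since always $\Delta_T\leq t$, Lemma \ref{variance} yields
\[
v\leq\eta(\mu+2t/q)+2t^22^{-D}\leq2\eta\mu.
\]
Taking $d=d_0$ and using $|E|\geq\sqrt q$, we get $\theta\leq6C_{d_0}\eta+(1+1/\mu)q^{-1/4}\leq\delta$. By Lemma \ref{sampling} and \eqref{upper}, we have $1-2\delta\leq\mu\leq1+\delta$, and $x+y+w\in A$ for a proportion at least $1-12\delta$ of the triples in $A^3$.

It is a standard fact, going back to Freiman and Fournier (see \cite{TV}), that such a set is close to a coset. We include the argument. The function $\rho(u)=|A\setminus(A+u)|/|A|$ is subadditive, and the average of $\rho(y+w)$ over $y,w\in A$ is at most $12\delta$. Put $H=\{u\mid\rho(u)\leq1/10\}$. By Markov's inequality, some $y\in A$ satisfies
\[
|A\cap(y+H)|\geq(1-120\delta)|A|.
\]
On $W_0=H+H$ we have $\rho\leq1/5$. So $W_0\subseteq A+A\subseteq W$. Moreover $\sum_u(1-\rho(u))=|A|$, so $|W_0|\leq\frac54|A|<\frac32|H|$. Consequently, for each $s\in W_0$, more than half of the elements $u\in H$ satisfy $u+s\in H$. Given $s,s'\in W_0$, choose $u$ that works for both. Then $s+s'=(u+s)+(u+s')\in W_0$. Hence $W_0$ is a subspace containing $H$. Its size lies strictly between $q^2/2$ and $2q^2$, so $\dim W_0=2h$.

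Finally, $m(S\cap(y+W_0))\geq1-122\delta$. If $y\notin W_0$, then \eqref{poisson} and \eqref{range} bound this quantity by $\frac12+o(1)$. Therefore $y\in W_0$.
\end{proof}

\subsection{There exist near-nuclei}

\begin{definition}
Let $E_0\leq V$ have dimension $h$. An element $X_i$ is \emph{good} for $E_0$ if some tangent space at $X_i$ contains $E_0$, and \emph{bad} otherwise. We call $E_0$ a \emph{near-nucleus} if at most $R=q^{7/8}$ elements of $\A$ are bad for it.
\end{definition}

A near-nucleus is disjoint from every $X_i$, since it lies in a tangent space at some other element.

\begin{lemma}\label{near}
If $\dim W_0=2h$ and $m(S\cap W_0)\geq1-122\delta$, then $E_0=W_0^\perp$ is a near-nucleus.
\end{lemma}

\begin{proof}
Let $\beta q$ be the number of bad elements, and put $\mu=m(W_0\setminus S)\leq122\delta$. Suppose that $\beta>q^{-1/8}$.

At most one $X_i$ meets $E_0$ in dimension greater than $h/2$. For any other $X_i$, the tangent spaces at $X_i$ induce pairwise disjoint subspaces of $E_0/(E_0\cap X_i)$, which has dimension at least $h/2$. So all but at most one of them meet $E_0$ in at most $q^{3/4}$ vectors. If $X_i$ is bad, the remaining one meets $E_0$ in at most $q/2$ vectors. As $|Z_T\cap W_0|=|T\cap E_0|$, we find
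\[
1-\mu\leq q^{-2}\sum_T|T\cap E_0|\leq1-\beta/2+O(tq^{-1/4}).
\]
Hence $\mu\geq\beta/3>q^{-1/8}/3$.

Apply Lemma \ref{sampling} with $d=2$ and $W=W_0$ to the sum of $f$ and the characteristic function of $W_0$. This function has degree at most $h$, and now $A=W_0\setminus S$ and $B=S\setminus W_0$. For $z\in E_0\setminus\{0\}$ we have $\tau(z)\geq N-\beta q$, so
\[
1-\beta-3t/q\leq\widehat S(z)\leq1+1/q.
\]
Therefore $|\widehat B(z)|=|\widehat S(z)-1+\mu|\leq3\mu$, and
\[
\theta\leq\frac2\mu\bigl(9C_2\mu^2+q^{-3/4}\bigr)\leq18C_2\cdot122\delta+o(1)\leq\frac14.
\]
Lemma \ref{sampling}(1) gives $\mu\geq1/2$, a contradiction.
\end{proof}

\begin{corollary}\label{cover}
Let $T_0$ be a tangent space at $X_i$. Then there is a near-nucleus $E_0$ such that $E_0\leq T_0$ or $X_i$ is bad for $E_0$.
\end{corollary}
\begin{proof}
Take $W_0$ and $W$ from Proposition \ref{dense}. By Lemma \ref{near}, $E_0=W_0^\perp$ is a near-nucleus, and $0\neq W^\perp\leq E_0\cap T_0$. If $E_0$ lay in a tangent space $T\neq T_0$ at $X_i$, then $W^\perp\leq E_0\cap T\cap T_0=E_0\cap X_i=0$, which is absurd.
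\end{proof}

\subsection{Every near-nucleus extends the pseudo-arc}

Let $E_1,\dots,E_r$ be all the near-nuclei. Put $W_l=E_l^\perp$, and let $\T_l$ be the set of tangent spaces containing $E_l$. Then $|\T_l|\geq N-R$. Two tangent spaces meet in dimension $h$, so $|\T_l\cap\T_{l'}|\leq1$ for $l\neq l'$. Since $(t+1)(N-R)-\binom{t+1}2>Nt$, it follows that $r\leq t$.

\begin{lemma}\label{exact}
The function $f$ is the sum of the characteristic functions of $W_1,\dots,W_r$.
\end{lemma}
\begin{proof}
Let $W_l^\circ$ be the set of vectors of $W_l$ lying in no $Z_T$ with $T\in\T_l$. Then $|W_l^\circ|\leq q^2-(N-R)(q-1)\leq(R+t)q$. Call $T\in\T$ \emph{exceptional} if it does not belong to exactly one $\T_l$. By Corollary \ref{cover}, at most $t^2R$ tangent spaces belong to no $\T_l$. At most $t^2$ belong to more than one.

Let $y\neq0$ lie in no $W_l^\circ$ and in no $Z_T$ with $T$ exceptional. Then $y$ lies in exactly one $W_l$ if $y\in S$, and in none otherwise. So the two functions in the statement differ in at most
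\[
1+t(R+t)q+t^2(R+1)q<q^2
\]
points. Their difference has degree at most $h$, so it is zero by Result \ref{RM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$. The set $S\cap X_i^\perp$ has $t(q-1)$ non-zero vectors. By Lemma \ref{exact} it is covered by the $r\leq t$ subspaces $W_l\cap X_i^\perp=(E_l+X_i)^\perp$, each of which has $q-1$ non-zero vectors. Hence $r=t$, and every non-zero vector of $(E_l+X_i)^\perp$ lies in $S$. For $j\neq i$, no non-zero vector of $(X_i+X_j)^\perp$ lies in $S$. It follows that $E_l+X_i+X_j=V$.

So $\A\cup\{E_1\}$ is a pseudo-arc of deficiency $t-1$, and by induction $\A$ lies in a pseudo-hyperoval. If $\H$ is any pseudo-hyperoval containing $\A$ and $E\in\H\setminus\A$, then every $E+X_i$ is a tangent space, by the uniqueness in Lemma \ref{spread}. So $E$ is a near-nucleus, and $\H=\A\cup\{E_1,\dots,E_t\}$.
\end{proof}

\begin{remark}
The term $ch$ cannot be replaced by $\sqrt q+1$. For square $q\geq16$, there are complete arcs of size $q-\sqrt q+1$ in $\PG(2,q)$ \cite{FHT}, and these remain complete as pseudo-arcs by \cite{AG}. The logarithmic range comes from the term $\exp(2^dm(B))$ in Lemma \ref{sampling}.
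\end{remark}

\section{The generalisation of a characterisation of Casse and Glynn}\label{higher}

Casse and Glynn \cite{CG}, and later Bruen, Thas and Blokhuis \cite{BTB}, studied large arcs of $\PG(3,q)$ through a hyperbolic quadric formed by special tangent lines. Theorem \ref{main} provides such lines for pseudo-arcs. We will recover both the quadric and the field from them.

\subsection{The tangent lines}

Let $\A=\{X_1,\dots,X_N\}$ be a pseudo-arc in a space $V$ of dimension $4h$, with $N=q+3-t$ and $t\leq ch$. We want to show that $\A$ is elementary, so we may assume that it is \emph{complete}, that is, contained in no larger pseudo-arc. The first lemma is a special case of a result of Bruen and Silverman \cite{BS}.

\begin{lemma}
We have $t\geq1$.
\end{lemma}
\begin{proof}
If $t=0$, the projection from any two elements is a spread. Take $z\in V$ outside all the spaces $X_i+X_j$. The triples $\{i,j,l\}$ with $z\in X_i+X_j+X_l$ form a Steiner triple system of order $q+3$. Next, fix non-zero linear forms on $X_1$ and $X_2$. For any two other elements, exactly one common extension of these forms vanishes on both, and it vanishes on exactly one more element. This gives a Steiner triple system of order $q+1$. No such system has order $2$ modulo $3$. Hence $3$ divides $q$, a contradiction.
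\end{proof}

By Theorem \ref{main}, the projection from $X_i$ is completed to a pseudo-hyperoval by $t$ subspaces of $V/X_i$. Their preimages in $V$ have dimension $2h$, and we call them the \emph{tangent lines} at $X_i$. They are disjoint from $X_j$ for $j\neq i$. Tangent lines at different elements are called \emph{neighbours} if they are not disjoint.

\begin{lemma}\label{lines}
Let $L$ be a tangent line at $X_i$.
\begin{itemize}
\item[(1)] For each $j\neq i$, the line $L$ has exactly one neighbour $L'$ at $X_j$, and $\dim(L\cap L')=h$.
\item[(2)] If two neighbours $L',L''$ of $L$ are not disjoint, then $L\cap L'=L\cap L''$.
\item[(3)] The line $L$ and a neighbour of $L$ have at most $t$ common neighbours.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The tangent lines at $X_i$ and those at $X_j$ both complete the projection of $\A$ in $V/(X_i+X_j)$ to a spread. By Lemma \ref{spread}, exactly one tangent line $L'$ at $X_j$ satisfies $L+X_j=L'+X_i$, and then $\dim(L\cap L')=h$. Any other tangent line at $X_j$ meets $L$ inside $X_i+X_j$, and hence inside $X_i\cap X_j=0$.

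(2) Let $L'\neq L''$ be tangent lines at $X_j$ and $X_l$. The space $L+L'=L+X_j$ is disjoint from $X_l$, so it meets $L''$ in dimension at most $h$. This intersection contains $L\cap L''$ and $L'\cap L''$, which both have dimension $h$. So these two spaces coincide, and they equal $L\cap L'$.

(3) Let $L'$ be a neighbour of $L$ and put $P=L\cap L'$. Then $P$ is disjoint from all elements of $\A$. By (2), every common neighbour contains $P$. Suppose that $P$ lies in more than $t$ tangent lines, necessarily at different elements. Let $X_j$ be an element at which none of them is tangent. Two of these lines have the same neighbour at $X_j$, and by (2) this neighbour contains $P$. Thus $P+X_j$ is a tangent line for every $j$. So $P$ and any three elements of $\A$ span $V$, contrary to completeness.
\end{proof}

\subsection{There exists a suitable Desarguesian spread}

The next lemma is the usual argument for the kernel of a spread.

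\begin{lemma}\label{kernel}
Let $\mathcal P$ be a set of more than $\sqrt q+1$ pairwise disjoint $h$-dimensional subspaces of a $2h$-dimensional space $U$. The endomorphisms of $U$ that preserve every member of $\mathcal P$ form a subfield of $\F_q$, up to isomorphism.
\end{lemma}
\begin{proof}
Let $g$ be such an endomorphism. Any two members are complementary, so $g$ has the same rank $a$ on every member, and rank $2a$ on $U$. If $0<a<h$, then $\mathcal P$ induces partial spreads on the image and on the kernel of $g$. This gives $|\mathcal P|\leq2^{\min(a,h-a)}+1\leq\sqrt q+1$, a contradiction. So the endomorphisms form a finite division ring, hence a field, over which each member of $\mathcal P$ is a vector space.
\end{proof}

\begin{lemma}\label{regulus}
Let $\R$ be a regulus of $\PG(3,q)$. If an $\F_2$-subspace $L$ of $\F_q^4$ of dimension $2h$ meets more than $\sqrt q+1$ lines of $\R$ in dimension $h$, then $L$ is a line of the opposite regulus.
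\end{lemma}
\begin{proof}
Write $\F_q^4=U\oplus U$ in such a way that $\R$ consists of $0\oplus U$ and the graphs of the scalars $\lambda\in\F_q$, and $L$ meets $0\oplus U$ and the graphs of $0$ and $1$ in dimension $h$. Then $L=Q\oplus Q$ for an $h$-dimensional subspace $Q$. The scalars $\lambda$ with $\lambda Q\subseteq Q$ form a subfield with more than $\sqrt q$ elements. Hence $Q$ is an $\F_q$-subspace.
\end{proof}

\begin{proposition}\label{four}
The pseudo-arc $\A$ is elementary.
\end{proposition}

\begin{proof}
We choose pairwise disjoint tangent lines $L_1,L_2,\dots$, where $L_1$ is arbitrary. Let $\N_s$ be the set of common neighbours of $L_1,\dots,L_s$. We will have $s\leq3+\log_2h$ throughout.

At step $s$ we may forbid any set of at most $\sqrt q$ tangent lines. By Lemma \ref{lines}, each $M\in\N_s$ has $N-1$ neighbours, of which at most $s(t+1)$ meet one of $L_1,\dots,L_s$. So at least $N/2$ neighbours of $M$ are permitted choices for $L_{s+1}$. There are $Nt$ tangent lines in all, so we can choose $L_{s+1}$ with $|\N_{s+1}|\geq|\N_s|/(2t)$. Thus, at every step,
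\[
|\N_s|\geq(N-1)(2t)^{-2-\log_2h}\geq q^{3/4}.
\]

Write $V=U\oplus U$, with $L_1=U\oplus0$, $L_2=0\oplus U$ and $L_3$ the diagonal. For $s\geq3$, each member of $\N_s$ has the form $P\oplus P$ with $\dim P=h$. By Lemma \ref{lines}(2), these subspaces $P$ are pairwise disjoint. Let $K_s$ be the field of endomorphisms of $U$ that preserve all of them (Lemma \ref{kernel}).

If $|K_s|<q$, then $|K_s|\leq\sqrt q$, and we forbid the graphs of the elements of $K_s$. The next line $L_{s+1}$ is then the graph of some $g\in\End(U)\setminus K_s$. It meets each $P\oplus P\in\N_{s+1}$ in dimension $h$, so $gP\subseteq P$. Hence $K_{s+1}$ is a proper extension of $K_s$, and its degree is at least twice as large. We therefore reach $|K_s|=q$ for some $s\leq3+\log_2h$, and there we stop.

Now $V$ is a $4$-dimensional space over $K_s\cong\F_q$, and $\N_s$ is contained in the regulus
\[
\R=\{P\oplus P\mid P\text{ is a $1$-dimensional $K_s$-subspace of }U\}.
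\]
Fix $j$. All but at most one member of $\N_s$ has a neighbour at $X_j$. So some tangent line $L_j^*$ at $X_j$ is a neighbour of at least $(q^{3/4}-1)/t>\sqrt q+1$ members of $\N_s$. By Lemma \ref{regulus}, $L_j^*$ belongs to the opposite regulus.

The $N$ lines $L_j^*$ are distinct. By the same argument, for each $i$ some tangent line $M_i^*$ at $X_i$ is a neighbour of at least $(N-1)/t$ of them, and so belongs to $\R$. Then $X_i\leq L_i^*\cap M_i^*$. This intersection is a $1$-dimensional $K_s$-subspace, so it equals $X_i$.
\end{proof}

\subsection{Higher dimensions, codes and translation hyperovals}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $X_1,\dots,X_N$ be a pseudo-arc of deficiency $t\leq ch$ in a space $V$ of dimension $kh$. We first show that it is elementary. By Proposition \ref{four} we may assume that $k\geq5$. Write $V=Y^k$ with $Y=\F_2^h$, in such a way that $X_1,\dots,X_k$ are the summands and $X_{k+1}$ is the diagonal. For $j>k$ we have
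\[
X_j=\{(y,g_{2j}y,\dots,g_{kj}y)\mid y\in Y\},\qquad g_{aj}\in\End(Y).
\]

Given $3\leq a\leq k$, project onto four of the summands, including the first, the second and the $a$-th. By Proposition \ref{four}, this projection is invariant under a field of order $q$. That field preserves the summands and the diagonal, so it is the diagonal action of a field $F_a\subseteq\End(Y)$. The maps $g_{2j}$ and $g_{aj}$ commute with $F_a$, and hence belong to it. The $g_{2j}$ are $N-k=q-1-t>\sqrt q$ distinct elements, so they generate $F_a$. Thus $F_a$ does not depend on $a$, and it leaves every $X_j$ invariant. So the pseudo-arc is elementary.

If $k\geq t+3$, project to dimension $k'h$, where $k'=\max(4,t+3)$. This gives an arc of $\PG(k'-1,q)$ with at least $q+2$ points, contrary to Result \ref{linear}. Hence $k\leq t+2\leq h$, and Result \ref{linear} gives the remaining assertions.
\end{proof}

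An additive MDS code with $q^k$ words and length $n$ over $\F_q$ corresponds to a pseudo-arc of $\PG(kh-1,2)$ with $n$ elements. The code is equivalent to a linear code if the pseudo-arc is elementary, and its dual is again an additive MDS code \cite{BGL}.

\begin{corollary}
Let $h$ be sufficiently large, and let $C$ be an additive MDS code over $\F_q$ with $q^k$ words and length $n$.
\begin{itemize}
\item[(1)] If $k=3$ and $n\geq q+2-ch$, then $C$ extends to an additive MDS code of length $q+2$.
\item[(2)] If $k\geq4$ and $n\geq q+k-1-ch$, then $C$ is equivalent to a linear code.
\item[(3)] If $4\leq k\leq ch$ or $q+2-ch\leq k\leq q-2$, then $n\leq q+1$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (1) and (2), and the first range in (3), follow from Theorems \ref{main} and \ref{main2}. In the second range, a code with $n\geq q+2$ could be punctured to length $q+2$. The dual of the punctured code would have its dimension in the first range.
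\end{proof}

We end with a characterisation of translation hyperovals that uses only the geometry over $\F_2$.

\begin{corollary}
Let $h$ be sufficiently large. A pseudo-hyperoval $\H$ of $\PG(3h-1,2)$ arises by field reduction from a translation hyperoval if and only if some subset of $\H$ with at least $q+2-ch$ elements is the projection of a pseudo-arc of $\PG(4h-1,2)$ from one of its elements.
\end{corollary}
\begin{proof}
The projection of $\C_i$ from $(0,0,0,1)$ is $\{(1,x,x^{2^i})\mid x\in\F_q\}$, which proves one direction. Conversely, by Theorem \ref{main2}, a pseudo-arc as in the statement arises from a subset of some $\C_i$. The group $\mathrm{PGL}(2,q)$ acts transitively on $\C_i$, so the projection lies in a field-reduced translation hyperoval. By the uniqueness in Theorem \ref{main}, this pseudo-hyperoval is $\H$.
\end{proof}

\end{document}
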